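# A short proof of the sharp weak-type inequalities for differentially subordinated martingales

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the following sharp estimates of Osękowski (2009), in which a real martingale $N$ is differentially subordinate to a real martingale $M$:

(i) $\|N\|_{p,\infty}\le 2\|M\|_p$ for $M\ge0$ and $0<p\le 1$;

(ii) $\|N\|_{p,\infty}\le \frac p2(p-1)^{-1/p}\|M\|_p$ for $M\ge 0$ and $p\ge2$;

(iii) $\|N\|_{p,\infty}\le K_p\|M\|_p$ for orthogonal $M,N$ and $1\le p\le2$, with $K_p$ given by (1.6).

The main simplification concerns (ii), the hardest of the three. We obtain it from optional sampling, one elementary integral and Young's inequality.

## 1. Introduction

This note revisits the best constants in weak-type estimates for subordinate martingales. We describe the problem in discrete time first. Let $f=(f_n)$ and $g=(g_n)$ be real martingales for the same filtration, with differences $\mathrm df_0=f_0$, $\mathrm df_n=f_n-f_{n-1}$, and likewise for $g$. One calls $g$ *differentially subordinate* to $f$ if $|\mathrm dg_n|\le|\mathrm df_n|$ almost surely for every $n\ge0$. The basic example is a *$\pm1$-transform*, for which $\mathrm dg_n=\varepsilon_n\mathrm df_n$ with deterministic signs $\varepsilon_n$. For $0<p<\infty$, write

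$$g^*=\sup_n|g_n|,\qquad \|f\|_p=\sup_n(\mathbb E|f_n|^p)^{1/p},\qquad \|g\|_{p,\infty}=\sup_{\lambda>0}\lambda\,\mathbb P(g^*\ge\lambda)^{1/p}.$$

The last supremum is unchanged if $g^*\ge\lambda$ is replaced by $g^*>\lambda$.

With no restriction on the sign of $f$, the best constants are due to Burkholder (1984) for $p\le 2$ and to Suh (2005) for $p>2$. We quote them only for comparison.

**Theorem 1.1.** *If $g$ is differentially subordinate to $f$, the following bounds hold and are sharp:*

$$\|g\|_{p,\infty}^p\le\frac{2}{\Gamma(p+1)}\|f\|_p^p\quad(1\le p\le2),\qquad \|g\|_{p,\infty}^p\le\frac{p^{p-1}}2\|f\|_p^p\quad(p\ge2).$$

Osękowski (2009, Theorem 1.4) showed that the assumption $f\ge0$ admits exponents below $1$ and lowers the constant for exponents above $2$.

**Theorem 1.2.** *If $f\ge0$ and $g$ is differentially subordinate to $f$, then*

$$\|g\|_{p,\infty}\le2\|f\|_p,\qquad 0<p\le1,\tag{1.1}$$

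$$\|g\|_{p,\infty}\le\frac p2(p-1)^{-1/p}\|f\|_p,\qquad 2\le p<\infty.\tag{1.2}$$

*Neither constant can be lowered, even for $\pm1$-transforms.*

In continuous time, $M$ and $N$ will be real martingales with càdlàg paths. We assume that the filtration satisfies the usual conditions, since augmenting it preserves such martingales. The maximal function and the norms are defined as above. We use the conventions $M_{0-}=N_{0-}=0$ and $[M,N]_0=M_0N_0$. As in Bañuelos and Wang (1995) and Wang (1995), differential subordination of $N$ to $M$ means that $[M,M]-[N,N]$ is non-negative and non-decreasing. The main result of Osękowski (2009), Theorem 1.5 there, reads as follows.

**Theorem 1.3.** *If $M\ge0$ and $N$ is differentially subordinate to $M$, then*

$$\|N\|_{p,\infty}\le2\|M\|_p,\qquad 0<p\le1,\tag{1.3}$$

$$\|N\|_{p,\infty}\le\frac p2(p-1)^{-1/p}\|M\|_p,\qquad 2\le p<\infty.\tag{1.4}$$

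*Neither constant can be lowered.*

Discrete martingales can be viewed as piecewise constant ones. It is therefore enough to prove the estimates in continuous time and their sharpness in discrete time.

The difficulty lies in (1.4). The original proof solves a Riccati equation by Bessel functions and uses the solution to define a special function on eight regions. It then checks the Hessian in each region and the gradient across the interfaces, mollifies, and applies Itô's formula. Our proof of (1.4) needs none of these steps.

The closest earlier argument is in Osękowski (2011). There Suh's inequality is obtained by the *integration method*, which averages dilates of the function

$$\big((|y|-1)^2-x^2\big)1_{\{|x|+|y|>1\}}.$$

This function comes from Burkholder's work; see Burkholder (1991) and Osękowski (2012) for background. Its dilates are even in $x$, so they cannot exploit the assumption $M\ge0$. What we add is a translation: the center of the square $\{|x|+|y|\le 1\}$ moves as the square grows, so that its top vertex runs along the line $y=(p-1)x$. The resulting average has a single formula, and its majorization needs no splitting into regions. We are not aware of an earlier proof of (1.4) along these lines.

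Section 2 treats $p\le1$. Section 3 gives the extremal example for $p>2$. The special function is introduced in Section 4, and (1.4) is deduced in Section 5.

For completeness, Section 6 proves the remaining martingale result of Osękowski (2009), Theorem 1.6 there. Here $M$ may change sign, and $M,N$ are called *orthogonal* if $[M,N]$ is constant in time.

**Theorem 1.4.** *If $M,N$ are orthogonal and $N$ is differentially subordinate to $M$, then*

$$\|N\|_{p,\infty}\le K_p\|M\|_p,\qquad 1\le p\le 2,\tag{1.5}$$

*with the optimal constant determined by*

$$K_p^p=\frac1{\Gamma(p+1)}\Big(\frac\pi2\Big)^{p-1}\frac{\sum_{j\ge0}(2j+1)^{-2}}{\sum_{j\ge0}(-1)^j(2j+1)^{-p-1}}.\tag{1.6}$$

For earlier work on this estimate, see Choi (1998) and Bañuelos and Wang (2000) for $p=1$, and Janakiraman (2004) for $1\le p\le 2$. In Sections 2 and 6 the underlying functions are the known ones, and we only shorten the verification. Throughout, we rely only on standard martingale theory and stochastic calculus, as in Dellacherie and Meyer (1982).

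## 2. Theorems 1.2 and 1.3 for $0<p\le1$

We first record two standard consequences of subordination.

**Lemma 2.1.** *Let $N$ be differentially subordinate to $M$.*

(i) *Almost surely, $|\Delta N_t|\le|\Delta M_t|$ for all $t\ge0$.*

(ii) *If $\|M\|_2<\infty$, then $\|N\|_2\le\|M\|_2$ and $N^2-M^2$ is a supermartingale.*

**Proof.** The jump of $[M,M]-[N,N]$ at $t$ is $(\Delta M_t)^2-(\Delta N_t)^2$, which gives (i). In (ii) we have $\mathbb E[N,N]_t\le\mathbb E[M,M]_t=\mathbb EM_t^2<\infty$. Hence $N^2-[N,N]$ and $M^2-[M,M]$ are martingales of mean zero, and we subtract one from the other. □

The next argument uses the quadratic part of a function of Burkholder (1994).

**Proof of (1.3).** Let $\tau=\inf\{t\ge0:M_t+|N_t|>1\}$ and consider the local martingale

$$L_t=2M_0+2\int_{(0,\tau\wedge t]}(1-M_{s-})\,\mathrm dM_s+2\int_{(0,\tau\wedge t]}N_{s-}\,\mathrm dN_s.$$

For finite $t\le\tau$, integration by parts gives

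$$L_t=1-(1-M_t)^2+N_t^2+[M,M]_t-[N,N]_t.\tag{2.1}$$

For $t<\tau$ we have $0\le M_t\le1$, so $L_t\ge0$.

We claim that $L_\tau\ge1$ on $\{\tau<\infty\}$. If $M_\tau\le1$, this follows from (2.1) and $|N_\tau|\ge1-M_\tau\ge0$. If $M_\tau>1$, put $c=1-M_{\tau-}$, $y=N_{\tau-}$, $h=\Delta M_\tau$ and $k=\Delta N_\tau$. Then $|y|\le c<h$ and $|k|\le h$, so

$$L_\tau-1\ge(y+k)^2-(c-h)^2+h^2-k^2\ge(h-|y|)^2-(h-c)^2\ge0.$$

Thus $L$ is non-negative, and hence a supermartingale, with $L_0=2M_0$ and $L_t\ge 1_{\{\tau\le t\}}$. Consequently,

$$\mathbb P(\tau\le t\mid\mathcal F_0)\le\min\{1,2M_0\}\le(2M_0)^p.$$

Taking expectations and letting $t\to\infty$ gives $\mathbb P(N^*>1)\le2^p\|M\|_p^p$. Scaling yields (1.3). □

**Sharpness of (1.1).** We use the example from Osękowski (2009). Let $f_0=g_0=1$, and let $\mathrm df_1=-\mathrm dg_1$ equal $-1$ or $3$ with probabilities $3/4$ and $1/4$. All later differences vanish. Then $f\ge0$, $\|f\|_p=1$ and $|g_1|=2$. □

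## 3. Sharpness of (1.2) and (1.4)

For $p=2$, take $f=g\equiv1$. For $p>2$ we use the zigzag pattern of Osękowski (2009), but with arithmetic rather than geometric steps. This leaves one parameter and one limit.

Fix an integer $m\ge2$ and set $f_0=1$. The martingale $f$ runs through rounds $n=1,\dots,m-1$ unless it is stopped on the way. Round $n$ starts at the value $n$ and has two steps:

(i) From $n$, move to $n+p/2$ with probability $n/(n+p/2)$. Otherwise move to $0$ and stop.

(ii) From $n+p/2$, move to $n+1$ with probability $(n+p/2)/(n+p-1)$. Otherwise move to $2n+p$ and stop.

If all rounds are completed, $f$ makes one last step from $m$ to $0$ or $2m$, with equal probabilities. Every step has mean zero, and $f\ge0$. Define $g_0=1$ and $\mathrm dg_j=(-1)^{j+1}\mathrm df_j$ for $j\ge1$.

Let $q_n$ be the probability of completing the first $n-1$ rounds without stopping. Then $q_1=1$ and $q_{n+1}=q_n\,n/(n+p-1)$, so

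$$q_n=\frac{\Gamma(p)\Gamma(n)}{\Gamma(n+p-1)}\sim\Gamma(p)\,n^{1-p}.$$

The probability of stopping in step (ii) of round $n$ is $q_{n+1}(p-2)/(2n+p)$. Therefore, as $m\to\infty$,

$$\|f\|_p^p=(p-2)\sum_{n=1}^{m-1}q_{n+1}(2n+p)^{p-1}+\frac{q_m}2(2m)^p\sim(p-1)2^{p-1}\Gamma(p)\,m,$$

because the summands tend to $2^{p-1}\Gamma(p)$.

Each completed round raises $g$ by $p/2+(p/2-1)=p-1$. So with probability at least $q_m/2$, the final value of $g$ is $1+(p-1)(m-1)+m=pm-p+2$. Hence

$$\|g\|_{p,\infty}^p\ge\frac{q_m}2(pm-p+2)^p\sim\frac{p^p}2\Gamma(p)\,m.$$

It follows that $\liminf_{m\to\infty}\|g\|_{p,\infty}^p/\|f\|_p^p\ge p^p/(2^p(p-1))$, as required.

## 4. The special function

Fix $p>2$. For $a>0$, define a closed square and a function by

$$D_a=\{(x,y):|x-a|+|y|\le(p-1)a\},\qquad Q_a(x,y)=\big(|y|-(p-1)a\big)^2-(x-a)^2.$$

Note that $(0,0)\in D_a$ and that $Q_a\ge0$ on $D_a$. Expanding the squares gives

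$$Q_a(x,y)=y^2-x^2+2ax-2(p-1)a|y|+p(p-2)a^2.\tag{4.1}$$

Our special function is the average

$$U(x,y)=(p-2)\int_0^1Q_a(x,y)\,1_{\{(x,y)\notin D_a\}}\,a^{p-3}\,\mathrm da.\tag{4.2}$$

The first lemma is a translated form of the basic estimate of the integration method. We prove it directly by optional sampling.

**Lemma 4.1.** *If $\|M\|_2<\infty$ and $N$ is differentially subordinate to $M$, then for all $a>0$ and $t\ge0$,*

$$\mathbb E\,Q_a(M_t,N_t)1_{\{(M_t,N_t)\notin D_a\}}\le0.$$

**Proof.** The process $Z=Q_a(M,N)$ is a supermartingale. This follows from (4.1), since $N^2-M^2$, $M$ and $-|N|$ are supermartingales.

Put $r=(p-1)a$ and $\tau=\inf\{s\ge0:(M_s,N_s)\notin D_a\}$. On $\{\tau<\infty\}$, right-continuity gives

$$|N_\tau|\ge r-|M_\tau-a|.$$

Moreover $(M_{\tau-},N_{\tau-})\in D_a$, also when $\tau=0$. By Lemma 2.1(i),

$$|N_\tau|\le|N_{\tau-}|+|\Delta M_\tau|\le|N_{\tau-}|+|M_{\tau-}-a|+|M_\tau-a|\le r+|M_\tau-a|.$$

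Together, these two bounds say that $Z_\tau\le0$.

The event $\{(M_t,N_t)\notin D_a\}$ is contained in $\{\tau\le t\}$, and $Z_t\ge0$ whenever $(M_t,N_t)\in D_a$. Optional sampling now gives

$$\mathbb EZ_t1_{\{(M_t,N_t)\notin D_a\}}\le\mathbb EZ_t1_{\{\tau\le t\}}\le\mathbb EZ_\tau1_{\{\tau\le t\}}\le0.\qquad\square$$

**Lemma 4.2.** *For $x\ge0$ and $y\in\mathbb R$,*

$$U(x,y)\ge4\cdot1_{\{|y|\ge p\}}-\frac4{p-1}\Big(\frac x2\Big)^p.$$

**Proof.** The function $a\mapsto(p-1)a-|x-a|$ is continuous and increasing. Hence the set $\{a\in(0,1):(x,y)\notin D_a\}$ is an interval $(0,b)$ with $0\le b\le1$. Integrating (4.1) against $(p-2)a^{p-3}\,\mathrm da$ over this interval, we get

$$U(x,y)=b^{p-2}\big(|y|-(p-2)b\big)^2-2x\Big[\frac x2\,b^{p-2}-\frac{p-2}{p-1}\,b^{p-1}\Big].$$

The first term is non-negative. If $|y|\ge p$, then $b=1$ and this term is at least $4$. By Young's inequality with exponents $p-1$ and $(p-1)/(p-2)$, the expression in square brackets is at most $(x/2)^{p-1}/(p-1)$. Since $x\ge0$, the lemma follows. □

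## 5. The proof of (1.2) and (1.4)

We may suppose that $\|M\|_p<\infty$, and so $\|M\|_2<\infty$. For $p=2$, Doob's weak-type inequality and Lemma 2.1(ii) give $\|N\|_{2,\infty}\le\|N\|_2\le\|M\|_2$.

Let $p>2$. By (4.2), Lemma 4.1 and Fubini's theorem, $\mathbb EU(M_t,N_t)\le0$. Fubini's theorem applies because $a^{p-3}$ is integrable on $(0,1)$ and $|Q_a(x,y)|\le C(1+x^2+y^2)$ there, with $C$ depending only on $p$. Lemma 4.2 therefore yields

$$\mathbb P(|N_t|\ge p)\le\frac{\mathbb EM_t^p}{2^p(p-1)}.$$

Apply this to the pair stopped at $\sigma=\inf\{s\ge0:|N_s|>p\}$, which satisfies the same assumptions. Since $M^p$ is a submartingale,

$$\mathbb P(\sigma\le t)\le\mathbb P(|N_{\sigma\wedge t}|\ge p)\le\frac{\mathbb EM_{\sigma\wedge t}^p}{2^p(p-1)}\le\frac{\|M\|_p^p}{2^p(p-1)}.$$

Letting $t\to\infty$ gives the same bound for $\mathbb P(N^*>p)$. Finally, replace $(M,N)$ by $(pM/\lambda,pN/\lambda)$ to obtain

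$$\lambda^p\,\mathbb P(N^*>\lambda)\le\frac{p^p}{2^p(p-1)}\|M\|_p^p,\qquad\lambda>0.$$

This completes the proof of Theorems 1.2 and 1.3. □

## 6. The proof of Theorem 1.4

Let $1\le p\le2$. Like Janakiraman (2004) and Osękowski (2009), we use the harmonic extension of $|x|^p$ to the strip $S=\mathbb R\times(-1,1)$. Its convolution form, and the upper bound in Lemma 6.1(ii), also appear in Bañuelos, Hormozi and Volberg (2026). The use of the diagonal in part (iii) follows Osękowski (2009).

For $(x,y)\in S$, put $\xi=\pi x/2$ and $\eta=\pi y/2$, and write $1/(2\cosh(\xi+\mathrm i\eta))=P-\mathrm iR$. Explicitly,

$$P(x,y)=\frac{\cosh\xi\cos\eta}{2(\sinh^2\xi+\cos^2\eta)},\qquad R(x,y)=\frac{\sinh\xi\sin\eta}{2(\sinh^2\xi+\cos^2\eta)}.$$

These functions are harmonic and satisfy $P_y=R_x$. They and their derivatives decay exponentially in $x$, locally uniformly in $y$. The substitution $\sinh\xi=w\cos\eta$ shows that $P(\cdot,y)$ is the density of the symmetric random variable

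$$X_y=\frac2\pi\operatorname{arsinh}(W\cos\eta),$$

where $W$ has the standard Cauchy law. Define

$$V(x,y)=\int_{\mathbb R}|s|^pP(x-s,y)\,\mathrm ds=\mathbb E|x+X_y|^p,\qquad \kappa=V(0,0).$$

Then $V$ is harmonic on $S$, even in each variable and convex in $x$. Expanding $1/\cosh$ in exponentials and using $\sum_{j\ge0}(2j+1)^{-2}=\pi^2/8$, we find

$$\kappa=\int_0^\infty\frac{s^p\,\mathrm ds}{\cosh(\pi s/2)}=2\Gamma(p+1)\Big(\frac2\pi\Big)^{p+1}\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^{p+1}}=K_p^{-p}.$$

**Lemma 6.1.** *The following hold on $S$.*

(i) *$V(0,y)\le\kappa$, and $V(0,y)\to0$ as $|y|\to1$.*

(ii) *$|x|^p\le V(x,y)\le|x|^p+V(0,y)$.*

(iii) *$V(x,y)\ge\kappa$ whenever $|y|\le|x|$.*

**Proof.** (i) The variable $|X_y|$ decreases to $0$ as $|y|$ increases to $1$.

(ii) The lower bound is Jensen's inequality. The upper bound follows from the symmetry of $X_y$ and

$$\tfrac12\big(|x+s|^p+|x-s|^p\big)\le(x^2+s^2)^{p/2}\le|x|^p+|s|^p.$$

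(iii) Let $x,y\ge0$. We use $P_{xy}=R_{xx}$, integrate by parts twice, and note that $R(\cdot,y)$ is odd. For $p>1$ this gives

$$V_{xy}(x,y)=p(p-1)\int_0^\infty\big(|x-s|^{p-2}-|x+s|^{p-2}\big)R(s,y)\,\mathrm ds\ge0.$$

For $p=1$ it gives $V_{xy}=2R\ge0$. By harmonicity, the even function $y\mapsto V(y,y)$ has second derivative $2V_{xy}(y,y)\ge0$ on $[0,1)$, so its minimum is $\kappa$. As $V$ is even and convex in $x$, we conclude that $V(x,y)\ge V(y,y)\ge\kappa$ for $|x|\ge|y|$. □

**Proof of (1.5).** Suppose that $\|M\|_p<\infty$. For $t>0$, orthogonality gives $\Delta M_t\Delta N_t=0$. By Lemma 2.1(i), $N$ is therefore continuous. Fix $r\in(0,1)$, and put $\sigma=\inf\{t\ge0:|N_t|\ge r\}$ and $A=\{|N_0|<r\}$.

Apply Itô's formula to $Y_t=1_AV(M_{\sigma\wedge t},N_{\sigma\wedge t})$, understood as $0$ off $A$. The jump terms are non-negative by convexity in $x$. By orthogonality and harmonicity, the second-order terms add up to $\frac12\int V_{xx}\,\mathrm d([M,M]^c-[N,N])$, which is non-decreasing. Hence $Y$ is a local submartingale. It lies between $0$ and the submartingale $|M_{\sigma\wedge t}|^p+\kappa$, so it is a true submartingale. Lemma 6.1 now gives

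$$\kappa\,\mathbb P(A)\le\mathbb EY_0\le\mathbb EY_t\le\mathbb E\,1_A\big(|M_{\sigma\wedge t}|^p+V(0,r)\big)+\kappa\,\mathbb P(\sigma>t).$$

Off $A$ we have $\sigma=0$ and $|M_0|\ge r$, so there

$$\kappa\le V(r,r)\le|M_{\sigma\wedge t}|^p+V(0,r).$$

Integrating this over the complement of $A$ and adding the two estimates, we get

$$\kappa\,\mathbb P(\sigma\le t)\le\|M\|_p^p+V(0,r).$$

Since $\{N^*\ge1\}\subset\{\sigma<\infty\}$, letting $t\to\infty$ and then $r\to1$ gives $\mathbb P(N^*\ge1)\le K_p^p\|M\|_p^p$. Scaling yields (1.5). □

**Sharpness.** Let $(M,N)$ be a planar Brownian motion started at the origin and stopped when $|N|$ reaches $r\in(0,1)$. This pair satisfies the assumptions of Theorem 1.4, and $N^*=r$ almost surely. The process $V(M,N)$ is a non-negative local martingale, so $\mathbb E|M_t|^p\le\mathbb EV(M_t,N_t)\le\kappa$. Thus $\|N\|_{p,\infty}\ge rK_p\|M\|_p$, and $r$ may be taken arbitrarily close to $1$. □
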